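# A short proof of the Cheeger–Naber volume estimate for quantitative singular strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the estimate $\operatorname{Vol}(\mathcal S^k_{\eta,r}\cap B_{1/2}(y))\le c(n,v,\eta)\,r^{n-k-\eta}$ for noncollapsed limits of manifolds with Ricci curvature bounded below. We weight each point exponentially by its volume density. One compactness argument then gives a weighted packing inequality valid at every small scale, and a greedy selection iterates it. The proof needs no decomposition by good and bad scales, no quantitative cone-splitting, no induction on the number of symmetries, and no splitting theorem.

## 1. Introduction

Fix $n\ge2$ and $v>0$. Let $\operatorname{Vol}_{-1}(t)$ be the volume of a ball of radius $t$ in hyperbolic $n$-space. Let $\mathcal M(n,v)$ be the class of pointed Gromov–Hausdorff limits of complete Riemannian $n$-manifolds satisfying
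$$
\operatorname{Ric}\ge-(n-1),\qquad \operatorname{Vol}(B_1(x))\ge v\operatorname{Vol}_{-1}(1)\quad\text{for all }x.
$$
It includes the manifolds themselves. On a limit space, $\operatorname{Vol}$ denotes $n$-dimensional Hausdorff measure.

We write $C(Z)$ for the metric cone over a metric space $Z$ and $z^*$ for its vertex. The cone over the empty set is a point. For $Y\in\mathcal M(n,v)$, $\eta>0$ and $0<r\le1$, the *quantitative stratum* $\mathcal S^k_{\eta,r}$ is the set of $x\in Y$ such that
$$
d_{GH}\big(B_s(x),B_s((0,z^*))\big)\ge\eta s
\quad\text{for all } s\in[r,1]\text{ and all cones }\mathbb R^{k+1}\times C(Z).
$$
In particular, $\mathcal S^k_{\eta,r}\subset\mathcal S^k_{\eta,s}$ when $r\le s\le 1$. A set is *$r$-separated* if its distinct points are at distance at least $r$. We write $T_r(\cdot)$ for the open $r$-neighbourhood.

**Theorem.** *Let $0\le k<n$ and $\eta,\alpha>0$. There is $C=C(n,v,\eta,\alpha)$ such that for all $Y\in\mathcal M(n,v)$, $y\in Y$ and $0<r\le1$,*
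$$
\operatorname{Vol}\big(T_r(\mathcal S^k_{\eta,r})\cap B_1(y)\big)\le C\,r^{n-k-\alpha}.
$$

Taking $\alpha=\eta$ gives the main theorem of Cheeger and Naber [CN, Theorem 1.10] and its tubular version [CN, (1.13)], in the arXiv numbering. For $k\ge n$ the bound is trivial.

### Previous work

Cheeger and Colding [CC97] proved the Hausdorff dimension bound $\dim\mathcal S^k\le k$ for the classical strata. The Theorem is due to Cheeger and Naber [CN]. Cheeger, Jiang and Naber [CJN] later obtained the sharp estimate, with $\alpha=0$, by a much longer argument based on neck regions.

The simplest proof of the Theorem known to me is the original one. It has four steps.

1. Bound, at each point, the number of bad scales, at which the ball is not almost conical.
2. Partition the space according to the set of bad scales, count the pieces, and build a separate recursive covering of each piece.
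3. Derive a quantitative cone-splitting lemma from the splitting theorem, by compactness.
4. Iterate that lemma over the number of Euclidean factors, with nested tolerances and radii, to trap the almost conical points near a plane.

Antonelli, Bruè and Semola [ABS] carry out these steps in detail for noncollapsed RCD spaces. Focardi, Marchese and Spadaro [FMS] give an axiomatic version in Euclidean domains, which assumes the conclusion of step 3 and keeps the other steps. Of the partition in step 2, Cheeger and Naber write: "Without bringing in this decomposition, we do not know how to complete the argument" [CN, §2].

### What is new

The contribution is the proof, which uses none of these four steps.

- Steps 1 and 2 are replaced by one weighted inequality (Lemma 2) and a greedy selection (Section 5). The inequality has no conicality hypothesis, so the iteration treats all points and scales alike.
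- Steps 3 and 4 disappear, because cone-splitting is needed only once, for exact cones and for all vertices together. In that form it is linear algebra (Lemma 1).

There are only two auxiliary parameters: an explicit scale ratio $\gamma$ and the exponent $\lambda$ of the weight. As in [CN], the constant comes from compactness and is not explicit. The argument does not give the sharp exponent of [CJN].

### Credit for ideas

The plan of combining volume monotonicity with cone-splitting, and of absorbing constants by a small scale ratio, is from [CN]. The statement of Lemma 1 is known. A footnote in [CN] mentions an omitted elementary argument, and Lebedeva and Petrunin [LP, §3] state it with the proof left to the reader. They also use compositions of homotheties, as we do. Our proof uses Schoenberg's kernel [Sch] without requiring positivity. The same linearization is applied to product decompositions in [U, §3]. The greedy selection is that of Vitali's covering lemma, ordered by weight instead of radius.

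## 2. Background

For $x\in Y\in\mathcal M(n,v)$ and $t>0$, put
$$
V(x,t)=\frac{\operatorname{Vol}(B_t(x))}{\operatorname{Vol}_{-1}(t)}.
$$
Call $p$ a *vertex* of a metric space $X$ if $(X,p)$ is isometric to $(C(Z),z^*)$ for some $Z$.

We use three standard facts. All were known by 1997, and all are also inputs to [CN].

**(A) Bishop–Gromov.** The function $V(x,\cdot)$ is nonincreasing and at most $1$, and $V(x,t)\ge v$ for $t\le1$. These properties pass to limit spaces by volume convergence.

**(B) Gromov compactness and volume convergence** ([Co]; [CC97, Theorem 5.9]). Let $y_i\in Y_i\in\mathcal M(n,v)$ and $s_i\to0$. A subsequence of $(Y_i,s_i^{-1}d,y_i)$ converges in the pointed Gromov–Hausdorff sense to a proper length space $X$. If $x_i\in Y_i$ converges to $p\in X$, then for every $t>0$,
$$
V(x_i,ts_i)\longrightarrow \nu_p(t):=\frac{\operatorname{Vol}(B_t(p))}{\omega_nt^n},
$$
where $\omega_n$ is the volume of the Euclidean unit ball. By a diagonal argument, $X$ is a noncollapsed limit of smooth manifolds whose lower Ricci bounds tend to $0$.

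**(C) Volume cone implies metric cone** ([CC96, Theorem 3.6]; see also [DG16, Theorem 1.1], applied on arbitrarily large balls). If $X$ is as in (B) and $\nu_p$ is constant on $(0,\infty)$, then $p$ is a vertex of $X$.

Fact (A) gives the usual packing bound. If $0<\rho\le R\le2$ and $E\subset B_R(y)$ is $\rho$-separated, then
$$
\#E\le c(n)\,v^{-1}(R/\rho)^n. \tag{1}
$$
Indeed, the balls $B_{\rho/2}(x)$, $x\in E$, are disjoint and lie in $B_{2R}(y)$.

## 3. Cones with several vertices

**Lemma 1.** *Let $P$ be a set of vertices of a metric space $X$, let $o\in P$, and let $k\ge0$. Then either $P$ embeds isometrically in $\mathbb R^k$, or $(X,o)$ is isometric to $(\mathbb R^{k+1}\times C(Z),(0,z^*))$ for some $Z$.*

*Proof.* We first place $X$ in a vector space. Put
$$
K(x,y)=\tfrac12\big(d(o,x)^2+d(o,y)^2-d(x,y)^2\big),
$$
and let $H$ be the linear span of the functions $\hat x=K(x,\cdot)$ on $X$. For $f=\sum a_i\hat x_i$ and $g=\sum b_j\hat y_j$, set $\langle f,g\rangle=\sum a_ib_jK(x_i,y_j)$. This equals both $\sum b_jf(y_j)$ and $\sum a_ig(x_i)$, so it is a well-defined symmetric bilinear form on $H$, possibly indefinite. We have $\hat o=0$ and
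$$
\langle\hat x-\hat y,\hat x-\hat y\rangle=d(x,y)^2. \tag{2}
$$
Thus $x\mapsto\hat x$ is injective, and we identify $X$ with its image in $H$.

Let $p\in P$ and $t>0$, and let $x_t$ be the image of $x\in X$ under the cone dilation with centre $p$ and ratio $t$. The law of cosines defining the cone metric gives, for all $y\in X$,
$$
d(x_t,y)^2=t\,d(x,y)^2+(1-t)\,d(p,y)^2-t(1-t)\,d(p,x)^2.
$$
Subtracting this from the same identity for $y=o$ gives $K(x_t,y)=tK(x,y)+(1-t)K(p,y)$. That is,
$$
x_t=tx+(1-t)p\quad\text{in }H.
$$

Dilating about $p$ by $1/t$ and then about $o$ by $t$ therefore sends $x$ to $x+(t-1)p$. Hence $X+cp\subset X$ for all $c>-1$, and by repetition for all real $c$. So $X+L=X$, where $L=\operatorname{span}P$. In particular $L\subset X$, and (2) shows that the form is positive definite on $L$. If $\dim L\le k$, then $P\subset L$ embeds isometrically in $\mathbb R^k$.

Otherwise choose a subspace $U\subset L$ of dimension $k+1$. The form is positive definite on $U$, so $H=U\oplus U^\perp$. Put $W=X\cap U^\perp$. Since $X+U=X$, addition is a bijection $U\times W\to X$. By (2) it is an isometry for the product metric. Finally, $W$ contains $o$ and is invariant under the dilations $x\mapsto tx$ about $o$. It is therefore the cone over a subset $Z$ of the cross-section of $X$ at $o$. $\square$

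## 4. The weighted packing inequality

Fix $k,\eta,\alpha$ as in the Theorem and put $\gamma=5^{-n/\alpha}\in(0,1)$. Since $k<n$,
$$
(5/\gamma)^k<\gamma^{-k-\alpha}. \tag{3}
$$
Define an averaged density and its increment by
$$
\Theta_s(x)=\int_0^\infty V(x,ts)\,e^{-t}\,dt,
\qquad
D_s(x)=\Theta_{\gamma s}(x)-\Theta_s(x).
$$
By (A), both take values in $[0,1]$. The averaging lets a single increment detect a change of the volume ratio at any multiple of $s$.

**Lemma 2.** *There is $\lambda=\lambda(n,v,k,\eta,\alpha)\ge2$ with the following property. Let $Y\in\mathcal M(n,v)$ and $0<s\le1/\lambda$. If $F\subset\mathcal S^k_{\eta,s}$ is $\gamma s$-separated and $\operatorname{diam}F\le2s$, then*
$$
\sum_{x\in F}e^{-\lambda D_s(x)}\le\gamma^{-k-\alpha}.
$$

*Proof.* Suppose that for each $\lambda=i=2,3,\dots$ there is a counterexample $Y_i,s_i,F_i$. Then $s_i\to0$, and $\#F_i$ is bounded by (1). After passing to a subsequence we may assume that:

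- $F_i=\{x_i^1,\dots,x_i^N\}$, with $N$ independent of $i$;
- $D_{s_i}(x_i^a)\to\delta_a\ge0$ for each $a$;
- the rescaled spaces $(Y_i,s_i^{-1}d,x_i^1)$ converge to a space $X$ as in (B), and $x_i^a\to p_a\in X$ for each $a$.

For $a\ne b$ we have $\gamma\le d(p_a,p_b)\le2$. Let $P=\{p_a:\delta_a=0\}$. Each term $\exp(-iD_{s_i}(x_i^a))$ is at most $1$, and it tends to $0$ if $\delta_a>0$. Since the sum of these terms exceeds $\gamma^{-k-\alpha}$ for every $i$,
$$
\#P\ge\gamma^{-k-\alpha}. \tag{4}
$$

Let $p\in P$. By (B) and dominated convergence,
$$
\int_0^\infty\big(\nu_p(\gamma t)-\nu_p(t)\big)e^{-t}\,dt=0.
$$
As $\nu_p$ is nonincreasing, it is constant on $[\gamma t,t]$ for almost every $t$, and hence constant on $(0,\infty)$. By (C), $p$ is a vertex of $X$.

Choose $o=p_a\in P$ and apply Lemma 1. Suppose first that $(X,o)$ is isometric to $(\mathbb R^{k+1}\times C(Z),(0,z^*))$. All the spaces are length spaces, so the rescaled balls $B_{s_i}(x_i^a)$ converge to $B_1(o)$. Since cones are scale invariant, this says that
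$$
s_i^{-1}\,d_{GH}\big(B_{s_i}(x_i^a),B_{s_i}((0,z^*))\big)\longrightarrow0,
$$
which contradicts $x_i^a\in\mathcal S^k_{\eta,s_i}$.

So $P$ is isometric to a $\gamma$-separated subset of $\mathbb R^k$ of diameter at most $2$. Comparing Euclidean volumes gives
$$
\#P\le\Big(\frac{2+\gamma/2}{\gamma/2}\Big)^k\le(5/\gamma)^k,
$$
which also holds for $k=0$. This contradicts (3) and (4). $\square$

## 5. Proof of the Theorem

Take $\lambda$ from Lemma 2 and define the weights
$$
w_s(x)=e^{-\lambda\Theta_s(x)}\in[e^{-\lambda},1].
$$

**Greedy selection.** Let $r\le s\le1/\lambda$, and let $E\subset\mathcal S^k_{\eta,r}$ be finite and $\gamma s$-separated. We claim that $E$ has an $s$-separated subset $E'$ with
$$
\sum_{x\in E}w_{\gamma s}(x)\le\gamma^{-k-\alpha}\sum_{x\in E'}w_s(x). \tag{5}
$$

Choose $x\in E$ with $w_s(x)$ largest. Remove the set $F_x$ of all points of $E$ at distance less than $s$ from $x$. Repeat with the remaining points until none are left. The chosen points form an $s$-separated set $E'$, and the sets $F_x$, $x\in E'$, partition $E$. Each $F_x$ satisfies the hypotheses of Lemma 2, and $w_s\le w_s(x)$ on $F_x$. Hence
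$$
\sum_{z\in F_x}w_{\gamma s}(z)
=\sum_{z\in F_x}w_s(z)\,e^{-\lambda D_s(z)}
\le\gamma^{-k-\alpha}\,w_s(x).
$$
Summing over $x\in E'$ gives (5).

**Iteration.** Let $E_0$ be a maximal $r$-separated subset of $\mathcal S^k_{\eta,r}\cap B_2(y)$. It is finite by (1). Put $s_j=\gamma^{-j}r$, and let $J\ge0$ be the least integer with $s_J>\gamma/\lambda$. Then $s_j\le1/\lambda$ for $1\le j\le J$. Also $s_J\le1$, including when $J=0$, so $\gamma^{-J}\le1/r$.

Apply (5) successively with $s=s_1,\dots,s_J$. This produces sets $E_0\supset E_1\supset\dots\supset E_J$, where $E_j$ is $s_j$-separated, and
$$
e^{-\lambda}\,\#E_0
\le\sum_{x\in E_0}w_r(x)
\le\gamma^{-J(k+\alpha)}\sum_{x\in E_J}w_{s_J}(x)
\le r^{-k-\alpha}\,\#E_J.
$$
The set $E_J\subset B_2(y)$ is $(\gamma/\lambda)$-separated, so (1) gives
$$
\#E_0\le c(n)\,v^{-1}e^{\lambda}(2\lambda/\gamma)^n\,r^{-k-\alpha}.
$$

Every point of $T_r(\mathcal S^k_{\eta,r})\cap B_1(y)$ is at distance less than $r$ from $\mathcal S^k_{\eta,r}\cap B_2(y)$. By maximality, it is at distance less than $2r$ from $E_0$. So by (A),
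$$
\operatorname{Vol}\big(T_r(\mathcal S^k_{\eta,r})\cap B_1(y)\big)
\le\#E_0\cdot\operatorname{Vol}_{-1}(2r)\le C\,r^{n-k-\alpha}.
$$
Taking the largest constant over $0\le k<n$ completes the proof. $\blacksquare$

## 6. Remarks

1. The definition of the stratum was used only in Lemma 2. There the comparison cone is itself a noncollapsed Ricci limit, and the convergence preserves base points. The Theorem therefore also holds for the possibly larger strata defined with the pointed Gromov–Hausdorff distance, or with only such cones as models.

2. Curvature entered only through (A)–(C). The volume comparison, convergence and rigidity statements there also hold for $v$-noncollapsed $\mathrm{RCD}(-(n-1),n)$ spaces with measure $\mathcal H^n$ [DG16, DG18]. The same proof thus gives the corresponding estimate of [ABS].
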